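\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\def\endpf{\hfill\vrule height6pt width7pt depth1pt\bigskip}
\begin{document}

\title{A Short Proof of the Caro--Yuster Theorem Concerning\\ Degree Powers in Graphs without a Long Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $e_p(G)$ be the sum of the $p$th powers of the degrees of a graph $G$.
Caro and Yuster found, for $p\geq 2$ and $n>n_0(k)$, the unique graph that
maximizes $e_p$ among the $n$-vertex graphs with no path on $k$ vertices. We
give a one-page, self-contained proof of their theorem by deleting vertices
of small degree. We then show that deleting only vertices outside a fixed
longest path proves the theorem for all $n\geq 9k$.
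\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple, and our notation follows
\cite{CaYu}. For a real number $p\geq 1$ put $e_p(G)=\sum_{v}d(v)^p$, and let
$t_p(n,H)$ be the largest value of $e_p$ on $n$-vertex graphs that are
$H$-free, that is, have no subgraph isomorphic to $H$. We are concerned with
the case where $H$ is $P_k$, the path on $k$ vertices.

For $p=1$ this is the Tur\'an problem for paths, solved by Erd\H{o}s and
Gallai \cite{ErGa} and by Faudree and Schelp \cite{FaSc}. There a disjoint
union of cliques is optimal. Caro and Yuster \cite{CaYu} discovered that
higher powers favor a different graph. Let $k\geq 4$ and put
$b=\lfloor k/2\rfloor-1$, so that $k=2b+2$ or $k=2b+3$. For $n\geq k-1$, let
$H(n,k)$ be the $n$-vertex graph in which $b$ vertices have degree $n-1$ and
the other vertices span exactly $k-2b-2$ edges (none or one). Removing those
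$b$ vertices from a path of $H(n,k)$ leaves at most $b+1$ subpaths with at
most $k-2b-2$ edges in all, and hence at most $k-b-1$ vertices. So $H(n,k)$
is $P_k$-free.

\begin{theo}[Caro and Yuster \cite{CaYu}]
\label{t11}
For each $k\geq 4$ there is an $n_0(k)$ such that, whenever $n>n_0(k)$ and
$p\geq 2$, we have $t_p(n,P_k)=e_p(H(n,k))$, and no $P_k$-free $n$-vertex
graph other than $H(n,k)$ attains this value.
\end{theo}

The proof in \cite{CaYu} is for integer $p$ and treats $k=5$ separately. It
uses the Tur\'an number of $P_k$ and a three-case estimate to find $b$
vertices of degree above $0.65n$, and ends with a structural analysis and two
switching arguments. Its authors remark that it gives $n_0(k)=O(k^2)$. Ai,
He, Liu and Ning \cite{AiHe} proved the theorem for real $p\geq 2$ and
$n\geq 10k$. They start from the solution for connected graphs by Ai, Lei,
Ning and Shi \cite{AiLe}, which combines the Kelmans operation with the method
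of Kopylov \cite{Ko}. The threshold is studied further along these lines in
\cite{Fe}. Another route is the general theorem of Hu, Lan and Liu
\cite{HuLa} on bipartite forbidden graphs, which is proved by stability and
allows $n_0$ to depend on $p$.

Our first aim is a short proof of Theorem \ref{t11}, covering all $k\geq 4$
and all real $p\geq 2$ at once. It needs no Tur\'an number, no stability and
no switching. We show that deleting a vertex of degree at most $b$ from a
counterexample leaves a counterexample by a wider margin, and that this
cannot go on for long. The scheme is the progressive induction of Simonovits
\cite{Si}. The closest earlier work is that of Gy\H{o}ri, Salia, Tompkins and
Zamora \cite{GySa}, who used the same deletion to count stars and other small
subgraphs in $P_k$-free graphs. We apply it to $e_p$, with an estimate that is
uniform in $p$. For integer $p$, the sum $e_p$ is a positive combination of
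star counts \cite{Ge}, but Theorem \ref{t11} does not follow by adding up
their results: one of these counts is the number of edges, which $H(n,k)$
does not maximize in general.

The short proof gives $n_0(k)=k^3$. Our second aim is to show that a better
choice of the deleted vertices gives a linear threshold, without the
structure theorem of \cite{AiLe}.

\begin{theo}
\label{t12}
The conclusion of Theorem \ref{t11} holds for all $k\geq 4$, all real
$p\geq 2$ and all $n\geq 9k$.
\end{theo}

The interest of Theorem \ref{t12} lies in its proof, and we have not tried to
optimize the constant.

Section 2 contains the entire proof of Theorem \ref{t11}. Theorem \ref{t12}
is proved for connected graphs in Section 3 and for disconnected graphs in
Section 4. We close in Section 5 with two remarks and a problem.

\section{Large graphs}

We need two facts about paths. The first is classical, and we include its
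proof.

\begin{lemma}[Dirac \cite{Di}]
\label{l21}
A connected $P_k$-free graph with at least $k$ vertices has a vertex of
degree at most $b$.
\end{lemma}
\textbf{Proof:}\, Let $v_1\ldots v_\ell$ be a longest path. Then
$\ell\leq k-1\leq 2b+2$, and the path contains all neighbors of its ends. If
both ends have degree at least $b+1$, then by the pigeonhole principle some
$i\in\{1,\ldots,\ell-1\}$ has both $v_1v_{i+1}$ and $v_iv_\ell$ as edges.
This gives a cycle on $\{v_1,\ldots,v_\ell\}$. Some edge leaves the cycle,
and it yields a longer path. \endpf

\begin{lemma}
\label{l22}
If a $P_k$-free graph with $n\geq k$ vertices has $b$ vertices of degree
$n-1$, then it is a subgraph of $H(n,k)$.
\end{lemma}
\textbf{Proof:}\, Otherwise we can pick $k-2b-1$ edges (one or two) avoiding
the $b$ given vertices. Choose $k-b$ of the other vertices, including the
ends of these edges. With the picked edges they form $b+1$ disjoint paths,
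where a single vertex counts as a path. The $b$ given vertices link these
paths into a $P_k$. \endpf

Fix $p\geq 2$. Write $h(n)=e_p(H(n,k))$, and define the \emph{excess} of a
graph $G$ with $n\geq k-1$ vertices by $x(G)=e_p(G)-h(n)$. Call $G$
\emph{bad} if it is $P_k$-free, $x(G)\geq 0$ and $G\neq H(n,k)$. We must show
that bad graphs are small.

\begin{lemma}
\label{l23}
Let $G$ have $n\geq k$ vertices and let $d(v)\leq b$. Then
$x(G-v)\geq x(G)$. If $G$ is bad, then $x(G-v)\geq x(G)+2(k-2)^{p-2}$, and
so $G-v$ is bad as well.
\end{lemma}
\textbf{Proof:}\, The function $f(d)=d^p-(d-1)^p$ is positive and increasing
for $d\geq 1$. Deleting $v$ lowers $e_p$ by
$d(v)^p+\sum_{u\in N(v)}f(d(u))$, while $h(n)-h(n-1)=b^p+bf(n-1)$. Hence
\begin{equation}
\label{e1}
x(G-v)-x(G)\;\geq\; bf(n-1)-\sum_{u\in N(v)}f(d(u))\;\geq\; 0.
\end{equation}
A bad graph is not a subgraph of $H(n,k)$, so by Lemma \ref{l22} it has fewer
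than $b$ vertices of degree $n-1$. The middle term of (\ref{e1}) is then at
least $f(n-1)-f(n-2)$. With $y=n-2$, the convexity of $z\mapsto z^{p/2}$
gives
\[
f(y+1)-f(y)=(y+1)^p+(y-1)^p-2y^p\geq 2(y^2+1)^{p/2}-2y^p\geq 2y^{p-2},
\]
and $y\geq k-2$. \endpf

\noindent\textbf{Proof of Theorem \ref{t11}:}\, Let $G$ be bad, with $n$
vertices. As long as some component has at least $k$ vertices, delete a
vertex of degree at most $b$, which exists by Lemma \ref{l21}. We end with a
graph $G'$ with $m\geq k-1$ vertices and maximum degree at most $k-2$. By
Lemma \ref{l23},
\[
2(n-m)(k-2)^{p-2}\;\leq\; x(G')\;\leq\; m(k-2)^p-b(m-1)^p.
\]
Divide by $(k-2)^{p-2}$, use $m-1\geq k-2$ and $(k-2)^2+2\leq k^2$, and then
maximize over $m$. Since $b\geq k/5$, we get
\[
2n\;\leq\; mk^2-b(m-1)^2\;\leq\; k^2+\frac{k^4}{4b}\;<\;2k^3.
\]
Thus every bad graph has fewer than $k^3$ vertices. \endpf

\section{Connected graphs}

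To lower the threshold we need to know more about the graph at which the
deletions stop. The next lemma, which replaces Lemma \ref{l21}, lets us keep
a longest path intact.

\begin{lemma}
\label{l31}
Let $G$ be a connected $P_k$-free graph with at least $k$ vertices, and let
$P$ be a longest path in $G$. Then there is a vertex $w$ outside $P$ such
that $d(w)\leq b$ and $G-w$ is connected.
\end{lemma}
\textbf{Proof:}\, Among the paths disjoint from $P$ whose first vertex has a
neighbor on $P$, let $Q$ be a longest one. Let $q$ be its number of vertices
and $w$ its last vertex. All neighbors of $w$ lie on $P$ or on $Q-w$, and
these together induce a connected graph. So $G-w$ is connected.

A vertex of $P$ adjacent to an end of $Q$ has at least $q$ vertices of $P$ on
each side, since a shorter side could be replaced by $Q$. In particular
$k-1\geq 2q+1$. Let $w$ have $s$ neighbors on $P$. No two of them are
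consecutive, since $w$ could be inserted between them. If $s\geq 1$, the
stretch of $P$ from the first to the last of them therefore has at least
$2s-1$ vertices. Thus $k-1\geq 2q+2s-1$, which also holds when $s=0$. It
follows that $d(w)\leq q-1+s\leq (k-2)/2$, and so $d(w)\leq b$. \endpf

For $G$ and $P$ as in Lemma \ref{l31}, where $G$ has $n$ vertices, repeated
use of the lemma gives induced subgraphs
\begin{equation}
\label{e2}
G=G_n\supset G_{n-1}\supset\cdots\supset G_{k-1},
\end{equation}
all containing $P$, where $G_{i-1}=G_i-w_i$ and $w_i$ has degree at most $b$
in $G_i$. If $P$ has $k-1$ vertices, then $G_{k-1}$ is the graph $G[P]$
induced by them. We control this graph by the familiar argument of Chv\'atal
and Erd\H{o}s \cite{ChEr}.

\begin{lemma}
\label{l32}
Let $P=v_1\ldots v_{k-1}$ be a path in a $P_k$-free graph $G$, and let a
vertex $w$ outside $P$ have $t$ neighbors on $P$. Then $t\leq b$, and $G[P]$
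has an independent set of size $t+1$. If $t=b$, then $G[P]$ is a subgraph of
$H(k-1,k)$.
\end{lemma}
\textbf{Proof:}\, The vertex $w$ is adjacent neither to an end of $P$ nor to
two consecutive vertices. So removing its neighbors cuts $P$ into $t+1$
nonempty segments. Hence $2t+1\leq k-1$, that is, $t\leq b$. If the first
vertices $v_i$ and $v_j$ of two segments were adjacent, with $i<j$, then
\[
v_1\ldots v_{i-1}\;w\;v_{j-1}v_{j-2}\ldots v_i\;v_j\ldots v_{k-1}
\]
would be a $P_k$ (starting at $w$ if $i=1$). So the first vertices of the
segments are independent, and by symmetry so are the last vertices.

If $t=b$, the $b+1$ segments have $k-1-b$ vertices in all. They are thus
single vertices, except for one segment with two vertices when $k$ is odd.
The vertex of a one-vertex segment is both first and last, so it has no
neighbor in any segment. Therefore the vertices of the segments span only
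$k-2b-2$ edges. \endpf

\begin{prop}
\label{p33}
No connected graph with $n\geq 6k$ vertices is bad.
\end{prop}
\textbf{Proof:}\, Suppose $G$ is such a graph, with $k\geq 4$ as small as
possible, and let $P$ be a longest path in $G$. Then $P$ has $k-1$ vertices.
Indeed, $G$ contains a $P_3$, so otherwise $k\geq 5$ and $G$ is
$P_{k-1}$-free. The minimality of $k$ would give
$e_p(G)\leq e_p(H(n,k-1))<h(n)$, as $H(n,k-1)$ is a proper spanning subgraph
of $H(n,k)$.

Take the chain (\ref{e2}). By Lemma \ref{l23}, $x(G[P])>0$. Let $t\geq 1$ be
the largest number of neighbors on $P$ of a vertex outside $P$. Lemma
\ref{l32} now shows that $t<b$. Put $j=b-t\geq 1$. We bound $x(G[P])$ from
both sides.

In $G_i$, every vertex outside $P$ has degree at most $i-k+t$. Also, $w_i$
has at most $b$ neighbors, of which at most $t$ lie on $P$. So (\ref{e1})
gives
\[
x(G_{i-1})-x(G_i)\geq j\bigl(f(i-1)-f(i-k+t)\bigr).
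\]
Both sides telescope when summed over $i=k,\ldots,n$. Using $x(G)\geq 0$, and
then the mean value theorem with $k-1-t>k/2$ and $n-k\geq 5k$, we obtain
\begin{align*}
x(G[P])&\geq j\bigl((n-1)^p-(n-k+t)^p-(k-2)^p\bigr)\\
&>j\Bigl(\frac{pk}{2}(5k)^{p-1}-k^p\Bigr)
\geq j\Bigl(\frac{5p}{2}-1\Bigr)k^p\geq j(p+2)k^p.
\end{align*}

Now put $r=k-2-t$, and note that $0<r-b\leq j+1\leq 2j$. By Lemma \ref{l32},
$G[P]$ has $t+1$ vertices of degree at most $r$, and its other $r$ vertices
have degree at most $k-2$. Since $h(k-1)\geq b(k-2)^p+(t+1)b^p$ and
$t+1<k/2$,
\[
x(G[P])\leq (r-b)(k-2)^p+(t+1)(r^p-b^p)
\leq (r-b)\Bigl(1+\frac p2\Bigr)k^p\leq j(p+2)k^p.
\]
The two bounds contradict each other. \endpf

\section{Disconnected graphs}

For the components of a disconnected graph a rough estimate suffices.

\begin{lemma}
\label{l41}
If $F$ is a connected $P_k$-free graph with $m$ vertices, then
\[
e_p(F)\leq mb\bigl((m-1)^{p-1}+(3k)^{p-1}\bigr).
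\]
\end{lemma}
\textbf{Proof:}\, As $k-2\leq 3b$, it is enough to show that
$e_p(F)\leq b(m-1)^p+m(k-2)^p$. This is clear for $m<k$. For $m\geq k$, the
chain (\ref{e2}) for $F$ and Lemma \ref{l23} give $x(F)\leq x(K_{k-1})$.
Hence
\[
e_p(F)\leq h(m)-h(k-1)+e_p(K_{k-1})\leq b(m-1)^p+(m-k+1)b^p+(k-1)(k-2)^p,
\]
and $b\leq k-2$. \endpf

\noindent\textbf{Proof of Theorem \ref{t12}:}\, By Proposition \ref{p33}, it
remains to show that $e_p(G)<h(n)$ when $G$ is a disconnected $P_k$-free
graph with $n\geq 9k$ vertices. Let a largest component have $M<n$ vertices,
and put $\mu=b\bigl((M-1)^{p-1}+(3k)^{p-1}\bigr)$. By Lemma \ref{l41}, a
component with $m$ vertices contributes at most $m\mu$ to $e_p(G)$.

\noindent\textbf{Case 1:}\, $M\geq 6k$. For every $i>M$ we have
\[
\mu\leq 2b(M-1)^{p-1}\leq bf(M)<h(i)-h(i-1).
\]
Applying Proposition \ref{p33} to the largest component, we get
$e_p(G)\leq h(M)+(n-M)\mu<h(n)$.

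\noindent\textbf{Case 2:}\, $M<6k$. Since $p-1\geq 1$, we have
$\mu\leq b(M-1+3k)^{p-1}\leq b(n-2)^{p-1}$. Therefore
$e_p(G)\leq bn(n-2)^{p-1}<b(n-1)^p<h(n)$. \endpf

\section{Concluding remarks and open problems}

The argument of Section 2 also works for a fixed $p$ with $1<p<2$, a range
covered by \cite{HuLa}, if $n_0$ may depend on $p$. The inequality
$0\leq x(G')\leq m(k-2)^p-b(m-1)^p$ still bounds both $m$ and $x(G')$. The
deletion from a bad graph with $i$ vertices raises the excess by at least
$f(i-1)-f(i-2)\geq p(p-1)i^{p-2}$. Since $\sum_i i^{p-2}$ diverges, $n$ is
bounded too.

Let $F$ be a disjoint union of paths of even order, with $k\geq 4$ vertices
in all. As observed in \cite{CaYu}, $F$ is a subgraph of $P_k$ but not of
$H(n,k)$. So Theorem \ref{t12} gives $t_p(n,F)=e_p(H(n,k))$ for $p\geq 2$ and
$n\geq 9k$. Lan, Liu, Qin and Shi \cite{LaLi} found the extremal graph for
every linear forest when $n$ is large. We do not know whether a linear
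threshold holds in that generality.

\begin{prob}
\label{p51}
Is there a constant $C$ such that, for every linear forest $F$ with $k$
vertices and no isolated vertex, the extremal graph of \cite{LaLi} attains
$t_p(n,F)$ for all $p\geq 2$ and all $n\geq Ck$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AiHe} J. Ai, F. He, Y. Liu and B. Ning, \emph{On degree power sum in
$P_k$-free graphs}, arXiv:2404.07059 (2024).

\bibitem{AiLe} J. Ai, H. Lei, B. Ning and Y. Shi, \emph{Graph operations and
a unified method for kinds of Tur\'an-type problems on paths, cycles and
matchings}, arXiv:2312.08226 (2023).

\bibitem{CaYu} Y. Caro and R. Yuster, \emph{A Tur\'an type problem concerning
the powers of the degrees of a graph}, Electron. J. Combin. 7 (2000), R47.
Revised version: arXiv:math/0401398 (2004), Theorem 1.2.

\bibitem{ChEr} V. Chv\'atal and P. Erd\H{o}s, \emph{A note on Hamiltonian
circuits}, Discrete Math. 2 (1972), 111--113.

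\bibitem{Di} G. A. Dirac, \emph{Some theorems on abstract graphs}, Proc.
London Math. Soc. (3) 2 (1952), 69--81.

\bibitem{ErGa} P. Erd\H{o}s and T. Gallai, \emph{On maximal paths and
circuits of graphs}, Acta Math. Acad. Sci. Hungar. 10 (1959), 337--356.

\bibitem{Fe} \emph{Extremal problems for feasible and weakly feasible
parameters in graphs of large minimum degree}, preprint, arXiv:2612.08851
(2026).

\bibitem{FaSc} R. J. Faudree and R. H. Schelp, \emph{Path Ramsey numbers in
multicolorings}, J. Combin. Theory Ser. B 19 (1975), 150--160.

\bibitem{Ge} D. Gerbner, \emph{On degree powers and counting stars in
$F$-free graphs}, arXiv:2401.04894 (2024).

\bibitem{GySa} E. Gy\H{o}ri, N. Salia, C. Tompkins and O. Zamora, \emph{The
maximum number of $P_\ell$ copies in $P_k$-free graphs}, arXiv:1803.03240
(2018).

\bibitem{HuLa} P. Hu, T. Lan and H. Liu, \emph{On degree powers in the
degenerate Tur\'an problem}, arXiv:2608.08838 (2026).

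\bibitem{Ko} G. N. Kopylov, \emph{On maximal paths and cycles in a graph},
Dokl. Akad. Nauk SSSR 234 (1977), 19--21.

\bibitem{LaLi} Y. Lan, H. Liu, Z. Qin and Y. Shi, \emph{Degree powers in
graphs with a forbidden forest}, arXiv:1801.02023 (2018).

\bibitem{Si} M. Simonovits, \emph{A method for solving extremal problems in
graph theory, stability problems}, in: Theory of Graphs (Proc. Colloq.,
Tihany, 1966), Academic Press, 1968, 279--319.

\end{thebibliography}

\end{document}
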